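\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\exP}{\mathrm{ex}_{\Pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{A threshold for the extremality of generalised Tur\'an multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multigraph is an $(s,q)$-graph if no $s$ of its vertices span more than $q$ edges. Day, Falgas-Ravry and Treglown conjectured that certain $r$-partite constructions, with edge multiplicities $a-d$, $a$ and $a+1$, maximise the product of the edge multiplicities among large $(s,q)$-graphs for the corresponding value of $q$. We disprove this conjecture and determine, up to absolute constant factors, the range in which it is true. For $r\geq2$ and $a>d\geq1$ it holds exactly when $s\leq c_0ra$, and it fails by a factor exponential in the square of the number of vertices when $s\geq2500ra$. The sole exception is $(r,d,a)=(2,1,2)$, the case first studied by Mubayi and Terry, where we prove the conjecture for every $s$.
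\end{abstract}
\maketitle

\section{Introduction}
Erd\H{o}s~\cite{E1} proposed to extend Tur\'an's theorem by asking how many edges a graph can have if each set of $s$ vertices contains at most $q$ of them. Bondy and Tuza~\cite{BT} took up the question for weighted graphs, and F\"uredi and K\"undgen~\cite{FK} found the asymptotic maximum of the total weight for integer weights. Our subject is the multiplicative version, due to Mubayi and Terry~\cite{MT1,MT2}.

\begin{definition}
A \emph{multigraph} $G=(V,w)$ assigns a multiplicity $w(xy)\in\mathbb Z_{\geq0}$ to each pair of vertices. It is an \emph{$(s,q)$-graph} if the multiplicities inside every $s$-set sum to at most $q$. Let $P(G)$ be the product of all the multiplicities, and let $\exP(n,s,q)$ be the largest value of $P(G)$ over $(s,q)$-graphs on $n$ vertices.
\end{definition}

This quantity governs an enumeration problem. For $q>\binom s2$, the number of $(s,q-\binom s2)$-graphs on $n$ labelled vertices is $\exP(n,s,q)e^{o(n^2)}$~\cite{MT1}.

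Mubayi and Terry~\cite{MT1} determined $\exP(n,4,15)$ for large $n$. Day, Falgas-Ravry and Treglown~\cite{DFT} did the same for $\exP(n,4,6a+3)$ and all $a\geq2$, and they placed this result in a general conjecture. Falgas-Ravry~\cite{FR} and then Falgas-Ravry, Mond, Sarkar and Souza~\cite{FMSS} proved asymptotic forms of the conjecture, the latter whenever the typical multiplicity $a$ is large enough in terms of the other parameters.

We show that the conjecture is false as stated, and we find how large $a$ has to be, up to an absolute constant factor. In the range where we prove the conjecture, we obtain the exact extremal number and all the extremal multigraphs. The statements are in Section~\ref{sec:results}.

\section{Definitions and notation}
Unless stated otherwise, $r\geq2$ and $a>d\geq1$ are integers, and
\[k:=r-1,\qquad m:=d+1.\]
The \emph{deficit} of a pair $xy$ is $u(xy):=a+1-w(xy)$. It may be negative. We put $u(xx):=0$. We write $u(X)$ for the total deficit inside a set $X$, and $u(X,Y)$ for the total deficit between two sets. Functions of a vertex are extended to sets by summation. For real $t<a+1$ let
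\[g(t):=\frac{\log\bigl((a+1)/(a+1-t)\bigr)}{\log\bigl((a+1)/a\bigr)},\qquad c(t):=g(t)-t.\]
The function $g$ is increasing and strictly convex, with $g(0)=0$ and $g(1)=1$. Hence $c(t)>0$ for every integer $t\notin\{0,1\}$. If $G$ has $n$ vertices and $P(G)>0$, then
\[P(G)=(a+1)^{\binom n2}\Bigl(\frac a{a+1}\Bigr)^{g(G)},\qquad\text{where } g(G):=\sum_{xy}g(u(xy)).\]
So maximising $P(G)$ is the same as minimising $g(G)$. Two constants will appear throughout:
\[\nu:=k+\frac1m,\qquad \mu:=k+\frac1{g(m)}.\]
The constants implied by $O(\cdot)$ are absolute. The notation $o(\cdot)$ refers to $n\to\infty$ with the other parameters fixed, and \emph{bounded} means bounded independently of $n$.

\section{The construction, the conjecture, and statements of results}\label{sec:results}
\subsection{The conjectured extremal construction}
\begin{construction}[\cite{DFT}]
Let $r\geq1$ and $a>d\geq0$. A multigraph on $n$ vertices lies in $\cT_{r,d}(a,n)$ if it has a vertex partition $V_0,\dots,V_{r-1}$ with multiplicity $a-d$ inside $V_0$, multiplicity $a$ inside each other part, and multiplicity $a+1$ between parts. The largest sum and the largest product of multiplicities in this family are denoted by $\Sigma_{r,d}(a,n)$ and $\Pi_{r,d}(a,n)$.
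\end{construction}

\begin{conjecture}[Day, Falgas-Ravry and Treglown~{\cite[Conjecture 3.2]{DFT}}]\label{conj}
If $r\geq1$, $a>d\geq0$ and $s\geq(r-1)(d+1)+2$, then $\exP(n,s,\Sigma_{r,d}(a,s))=\Pi_{r,d}(a,n)$ for all sufficiently large $n$.
\end{conjecture}

From now on $s$ always satisfies $s\geq(r-1)(d+1)+2$. The smallest such $s$ is called the \emph{base case}.

For $r=1$ the conjecture follows from the AM--GM inequality. It was proved in~\cite{DFT} for $d=0$, and for $(r,d)=(2,1)$ with $4\leq s\leq7$. The later results concern the \emph{asymptotic form}, in which a factor $e^{o(n^2)}$ is ignored. Falgas-Ravry~\cite{FR} established this form in the base case for $d=1$. Falgas-Ravry, Mond, Sarkar and Souza~\cite{FMSS} established it in the base case for $a>d^2+d$, and for each $s$ when $a$ is sufficiently large in terms of $r,d,s$. They also proved stability. The case $(r,d,s)=(2,2,5)$ with $n$ fixed was examined by Gu and Wang~\cite{GW}.

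\subsection{Our results}
Our main positive result gives the conjecture in its exact form, under a condition that does not involve $d$.

\begin{theorem}[Exact result]\label{thm:exact}
There is an absolute constant $c_0>0$ with the following property. If $r\geq2$, $a>d\geq1$ and $s\leq c_0ra$, then for all sufficiently large $n$,
\[\exP(n,s,\Sigma_{r,d}(a,s))=\Pi_{r,d}(a,n),\]
and every extremal multigraph belongs to $\cT_{r,d}(a,n)$.
\end{theorem}

In the base case this only requires $a\geq2d/c_0$, a linear bound in place of the quadratic one in~\cite{FMSS}. The condition on $s$ is best possible up to the value of the constant.

\begin{theorem}[Counterexamples]\label{thm:false}
Let $r\geq2$ and $a>d\geq1$, with $(r,d,a)\neq(2,1,2)$. If $s\geq2500ra$, then there is $\gamma>0$ such that for all sufficiently large $n$,
\begin{equation}\label{eq:fail}
\exP(n,s,\Sigma_{r,d}(a,s))\geq e^{\gamma n^2}\,\Pi_{r,d}(a,n).
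\end{equation}
\end{theorem}

Even the base case can fail.

\begin{theorem}[Failure in the base case]\label{thm:base}
There is $d_0$ such that if $r\geq2$, $d\geq d_0$ and $d<a\leq1.09d$, then for every $s$ the inequality~\eqref{eq:fail} holds for some $\gamma>0$ and all sufficiently large $n$.
\end{theorem}

The triple omitted from Theorem~\ref{thm:false} really is an exception. For this triple, $s=4$ is the theorem of Mubayi and Terry, and it is noted in~\cite{DFT} that the method used there breaks down at $s=8$.

\begin{theorem}[The exceptional case]\label{thm:212}
If $(r,d,a)=(2,1,2)$, then the conclusion of Theorem~\ref{thm:exact} holds for every $s\geq4$.
\end{theorem}

By Lemma~\ref{lem:D}(iii) below, once Conjecture~\ref{conj} fails for some $s$ it fails for all larger $s$. Let $s^*(r,d,a)$ be the first value at which it fails. Together with the known cases $r=1$ and $d=0$, our theorems give the following.

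\begin{corollary}
Conjecture~\ref{conj} holds for all $s$ if and only if $r=1$, or $d=0$, or $(r,d,a)=(2,1,2)$. In every other case,
\[c_0\,ra<s^*(r,d,a)\leq2500\,ra.\]
\end{corollary}

\section{Overview of the methods}
The counterexamples are blow-ups of Gram matrices. They have almost the same mean multiplicity as the sum-extremal members of $\cT_{r,d}(a,n)$, but a smaller variance. Blow-ups of patterns other than Tur\'an-type ones were used in~\cite{FMSS}, where a pattern built on the Petersen graph is shown to be extremal for other values of $q$. Representing graphs by vectors in a root system is an idea of Cameron, Goethals, Seidel and Shult~\cite{CGSS}.

For the upper bounds we first remove vertices of low product-degree, as in~\cite{DFT}. It is then enough to find one large copy of the conjectured construction, because weighted averaging over that copy determines the whole multigraph. Averaging of this kind appears in~\cite{FR}.

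Finding the copy is the main task. We grow a set of small deficit one vertex at a time, by the kind of averaging used for the additive problem~\cite{FK}. In our range this process loses a little at some steps, so it does not reduce the problem to the base case. We therefore choose a stage after which little can be gained, and this gives an inequality valid for sets of every size (Lemma~\ref{lem:local}). From it we extract a rough version of the part $V_0$. A sampling argument then halves the error in this approximation (Lemma~\ref{lem:sample}), and we iterate.

\section{Preliminary results}
\subsection{Sums and products in the construction}
Let $U=\operatorname{diag}(m,1,\dots,1)$, with rows and columns indexed by $0,\dots,k$. In a member of $\cT_{r,d}(a,n)$, a pair with one end in $V_i$ and the other in $V_j$ has deficit $U_{ij}$. Since $\sum_i1/g(U_{ii})=\mu$, the minimum of $g(G)$ over this family is $n^2/(2\mu)+o(n^2)$.

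Put $D(t):=(a+1)\binom t2-\Sigma_{r,d}(a,t)$. Call $G$ \emph{$t$-sparse} if $u(X)\geq D(t)$ for every $t$-set $X$. This is the same as being a $(t,\Sigma_{r,d}(a,t))$-graph.

\begin{lemma}\label{lem:D}
\begin{enumerate}[(i)]
\item We have $D(t+1)-D(t)=\lfloor t/\nu\rfloor$ for $t\geq0$.
\item For integers $j\geq0$ we have $\Lambda_0(j):=\max_t(jt-D(t))=\sum_{i=1}^j\lceil i\nu\rceil$. If $m\mid j$, then $2\Lambda_0(j)=\nu j^2+(k+1)j$, the maximum is attained at $t=j\nu$ and at $t=j\nu+1$, and the part sizes $j/m,j,\dots,j$ give total deficit $D(j\nu)$.
\item An $s$-sparse multigraph is $t$-sparse for every $t\geq s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Successive vertices placed in $V_0$ add $0,m,2m,\dots$ to the deficit, and successive vertices placed in any other part add $0,1,2,\dots$. So $D(t)$ is the sum of the $t$ smallest terms of these $k+1$ sequences. Exactly $kj+\lceil j/m\rceil=\lceil j\nu\rceil$ terms are less than $j$. This gives (i) and (ii).

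For (iii), let $t\geq km+2$ and write $\delta_i=\lfloor i/\nu\rfloor$. For $0<i<t$ we have $\delta_i+\delta_{t-i}\geq\delta_t-1$, with strict inequality when $i=km+1$. Summing over $i$ gives $2D(t)>(t-1)(\delta_t-1)$. If $G$ is $t$-sparse and $|X|=t+1$, then averaging over the $t$-subsets of $X$ gives
\[u(X)\geq\tfrac{t+1}{t-1}D(t)>D(t)+\delta_t-1=D(t+1)-1.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:g}
For integers $0\leq t<a$ we have $g(t+1)-g(t)\leq a/(a-t)$. For integers $0\leq t\leq a$ we have $c(t)\leq\binom t2/(a+1-t)$. Moreover
\[\frac1{5a}\leq\frac{m-1}{m(2a+1)}\leq\nu-\mu\leq\frac1a.\]
\end{lemma}
\begin{proof}
On $x>0$ the function $x\log(1+1/x)$ increases and $(x+\frac12)\log(1+1/x)$ decreases. Hence
\[\frac{2a+1}{2a+1-2t}\leq g(t+1)-g(t)\leq\frac a{a-t}.\]
Summing the upper bound gives the bound on $c(t)$, and also $g(m)\leq ma/(a+1-m)$. Summing the lower bound and using convexity gives $g(m)\geq m(2a+1)/(2a+2-m)$.
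\end{proof}

\subsection{Reduction to finding a frame}
In an $n$-vertex multigraph, give each vertex mass $\mu/n$. Write $\lambda(Y)=\mu|Y|/n$ for the mass of a set, and $\int f=\frac\mu n\sum_zf(z)$. A sequence of $s$-sparse multigraphs $G$ with $n\to\infty$ and $P(G)>0$ is \emph{good} if, uniformly in the vertex $v$,
\begin{equation}\label{eq:deg}
\int g(u(vz))\,dz\leq1+o(1).
\end{equation}
Along a good sequence the deficits are bounded. Since $u\leq g(u)$, every bounded set $X$ satisfies
\begin{equation}\label{eq:degX}
\int u(z,X)\,dz\leq|X|+o(1).
\end{equation}

An \emph{$N$-frame} consists of disjoint $N$-sets $A_0,\dots,A_k$ with $u(xy)=U_{ij}$ for all distinct $x\in A_i$ and $y\in A_j$. A \emph{test set} has $s$ vertices in class $0$ and $ms$ vertices in each of the classes $1,\dots,k$. Its size is $t_0:=ms\nu\geq s$. By Lemma~\ref{lem:D}, its total deficit is exactly $D(t_0)$ if its deficits are given by $U$, and $D(t_0+1)=D(t_0)+ms$.

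\begin{proposition}\label{prop:frame}
Fix $r,d,a,s$. Suppose that for every good sequence and every $N$, all sufficiently large members of the sequence contain an $N$-frame. Then the conclusion of Theorem~\ref{thm:exact} holds for these parameters.
\end{proposition}
\begin{proof}
Consider a good sequence. In this proof $C$ and $\gamma$ are positive constants depending only on $r,d,a,s$, and $N$ is large in terms of them.

\smallskip\noindent\textbf{Step 1: types.}
Fix an $N$-frame. For a vertex $v$ outside it, let $b_i$ be the $ms$-th smallest of the values $u(vx)$ with $x\in A_i$. Adding $v$ to a suitable test set in the frame gives $sb_0+ms\sum_{i\geq1}b_i\geq ms$. That is, $b_0\geq m\theta$, where $\theta:=1-\sum_{i\geq1}b_i$ is an integer. By convexity $g(m\theta)\geq\theta g(m)$, with equality only for $\theta\in\{0,1\}$. Therefore
\[\frac{g(b_0)}{g(m)}+\sum_{i\geq1}g(b_i)\geq\theta+\sum_{i\geq1}b_i=1.\]
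Equality requires $\theta\in\{0,1\}$, $b_0=m\theta$ and $b_1,\dots,b_k\in\{0,1\}$, which means that $(b_0,\dots,b_k)$ is a row of $U$. Put
\[\Gamma(v):=\sum_{i=0}^k\frac1{g(U_{ii})N}\sum_{x\in A_i}g(u(vx)).\]
The deficits take only finitely many values. So $\Gamma(v)\geq1-C/N$ always. Further, if $\Gamma(v)\leq1+\gamma$, then there is an index $i$ such that, for every $l$, we have $u(vx)=U_{il}$ for at least three quarters of the $x\in A_l$. In this case we say that $v$ has \emph{type} $i$.

Suppose $v$ and $v'$ have types $i$ and $j$. We can extend $\{v,v'\}$ by frame vertices to a test set in which every pair other than $vv'$ has its deficit given by $U$. Sparseness then yields
\begin{equation}\label{eq:pair}
u(vv')\geq U_{ij}.
\end{equation}

\smallskip\noindent\textbf{Step 2: every vertex has a type.}
By~\eqref{eq:deg} we have $\int\Gamma\leq\mu+o(1)$, while the total mass is $\mu$. Letting $N\to\infty$ slowly, we see that all but $o(n)$ vertices have a type. Let $Y_i$ be the set of vertices of type $i$. By~\eqref{eq:deg} and~\eqref{eq:pair},
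\[\mu+o(1)\geq\iint g(u)\geq\sum_ig(U_{ii})\lambda(Y_i)^2-o(1)=\mu+\sum_ig(U_{ii})\Bigl(\lambda(Y_i)-\frac1{g(U_{ii})}\Bigr)^2-o(1).\]
Hence $\lambda(Y_i)=1/g(U_{ii})+o(1)$, and~\eqref{eq:pair} is an equality for all but $o(n^2)$ pairs.

Now fix a large $N$ and any two vertices $v,v'$. Random $N$-subsets $A_i\subseteq Y_i$ form a frame avoiding $v,v'$ with probability $1-o(1)$. With probability at least $1/2$, the distributions of $u(v\,\cdot)$ and $u(v'\,\cdot)$ on each $A_i$ are also as close as we wish to their distributions on $Y_i$. For such a frame,~\eqref{eq:deg} gives $\Gamma(v),\Gamma(v')\leq1+\gamma$, so both vertices have types. The type of $v$ is determined by the most frequent values of $u(v\,\cdot)$ on $Y_0,\dots,Y_k$, so it does not depend on $v'$ or on the frame. Thus~\eqref{eq:pair} holds for all pairs, for a single partition of $V(G)$. In other words, the multiplicities of $G$ are bounded above by those of a member of $\cT_{r,d}(a,n)$.

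\smallskip\noindent\textbf{Step 3: vertex removal.}
Let $f(n)$ be the minimum of $g(G)$ over $\cT_{r,d}(a,n)$. Adding a vertex to the cheapest part shows that $f(n)\leq f(n-1)+n/\mu$. By Step~2 there are $\eps>0$ and $n_0\geq s$ with the following property. If $G$ is $s$-sparse on $n\geq n_0$ vertices, $P(G)>0$, and $\sum_zg(u(vz))\leq(1+\eps)n/\mu$ for all $v$, then $g(G)\geq f(n)$, with equality only if $G\in\cT_{r,d}(a,n)$.

Given any $s$-sparse $G$ with $P(G)>0$, repeatedly delete a vertex violating this degree bound, until there is none or only $n_0$ vertices remain. A deletion from an $i$-vertex multigraph lowers $g-f$ by at least $\eps i/\mu$. So for large $n$ we get $g(G)>f(n)$ if any vertex is deleted. If none is deleted, the property above applies to $G$ itself.
\end{proof}

\section{The counterexamples: proof of Theorems~\ref{thm:false} and~\ref{thm:base}}
\subsection{Patterns}
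A \emph{pattern} is a finite set $\cB$ of Euclidean vectors all of whose inner products, including the squared norms, are integers that are at most $a$. A \emph{blow-up} of $\cB$ assigns a vector of $\cB$ to each vertex, and takes the inner products as deficits. Any set $X$ in a blow-up satisfies $2u(X)=\|\sum_{x\in X}x\|^2-\sum_{x\in X}\|x\|^2$. Define
\[\Lambda_\cB(j):=\sup_X\bigl(j|X|-u(X)\bigr),\qquad
\mu(\cB):=\sup_{y\geq0}\Bigl(2\sum_{x\in\cB}y_x-\sum_{x,x'\in\cB}y_xy_{x'}\,g(\langle x,x'\rangle)\Bigr),\]
where $X$ ranges over all blow-ups. Both quantities are additive over unions of mutually orthogonal patterns. For a single unit vector they equal $\binom{j+1}2$ and $1$.

\begin{lemma}\label{lem:pattern}
Let $j$ be a positive multiple of $m$. If $2\Lambda_\cB(j)\leq\nu j^2+(k+1)j$ and $\mu(\cB)>\mu$, then for every $s\geq j\nu+1$ the inequality~\eqref{eq:fail} holds for some $\gamma>0$ and all large $n$.
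\end{lemma}
\begin{proof}
By Lemma~\ref{lem:D}(ii), blow-ups of $\cB$ are $(j\nu+1)$-sparse. By (iii) they are $s$-sparse. Choose weights $y$, with sum $Y$, for which the expression defining $\mu(\cB)$ exceeds $\mu$. Then $\sum y_xy_{x'}g(\langle x,x'\rangle)<2Y-\mu\leq Y^2/\mu$. So the blow-up with class sizes proportional to $y$ has $g(G)\leq(1/\mu-\gamma')n^2/2$ for some $\gamma'>0$ and all large $n$.
\end{proof}

Appending an orthogonal unit vector preserves the hypotheses of Lemma~\ref{lem:pattern} while raising $k$ by one. So it suffices to treat the smallest relevant $k$.

\begin{construction}
Let $p\geq4$ and $q\geq1$ be integers such that $b:=(p+q+1)/4$ is an integer. Let $e_0,\dots,e_p,e_*$ be orthonormal. The set $\cB(p,q)$ consists of the \emph{short} vectors $e_0\pm e_i$ for $1\leq i\leq p$, and the \emph{long} vectors
\[\tfrac12\bigl(e_0\pm e_1\pm\dots\pm e_p+\sqrt q\,e_*\bigr)\]
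with an even number of minus signs.
\end{construction}

Two short vectors have inner product $0$, $1$ or $2$. A short and a long vector have inner product $0$ or $1$. Two long vectors that differ in $2i$ signs have inner product $b-i$.

Suppose $X$ has $n_1$ short and $n_2$ long vertices. Put $A=n_1+n_2/2$ and $B=n_2/2$, so that $|X|=A+B$. Computing the norm coordinate by coordinate gives
\begin{equation}\label{eq:norm}
2u(X)\geq A^2+qB^2+\tfrac p4\,\mathbf 1_{n_2\text{ odd}}-2n_1-bn_2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:false}}
Take $q=m$, and choose $p\in\{4,5,6,7\}$ so that $b$ is an integer. Then $\lfloor p/2\rfloor\leq b\leq m$, so all inner products lie in $[0,b]$.

Spread weight $1-1/m$ evenly over the short vectors and weight $2/m$ evenly over the long ones. The total weight is $1+1/m$. The weighted sum of the vectors is $e_0+e_*/\sqrt m$, whose squared norm is also $1+1/m$. The inner product of two independent random long vectors has mean $(m+1)/4$ and variance $p/16$. It follows that
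\[\sum_{x,x'}y_xy_{x'}\langle x,x'\rangle\bigl(\langle x,x'\rangle-1\bigr)=\frac E{m^2},\qquad\text{where }E:=\frac{(m-1)^2}p+\frac{(m-1)^2+p-4}4.\]
By Lemma~\ref{lem:g} and $a\geq m$,
\[\sum_{x,x'}y_xy_{x'}\,c(\langle x,x'\rangle)\leq\frac E{2m^2(a+1-b)}\leq\rho\,(\nu-\mu),\qquad\text{where }\rho:=\frac E{m(m-1)}\cdot\frac{2m+1}{2(m+1-b)}.\]
For $m=2,\dots,6$ the triples $(p,b,E)$ are
\[(5,2,\tfrac7{10}),\quad(4,2,2),\quad(7,3,\tfrac{30}7),\quad(6,3,\tfrac{43}6),\quad(5,3,\tfrac{23}2),\]
and each gives $\rho\leq7/8$. For $m\geq7$ we have $E\leq m(m-1)/2$ and $b\leq(m+8)/4$, so $\rho\leq15/17$. Hence $\rho<0.9$ always, and these weights show that
\begin{equation}\label{eq:gap}
\mu(\cB(p,m))\geq1+\frac1{g(m)}+\frac1{50a}.
\end{equation}

We now give up part of this surplus to gain sparseness. Let $L$ be the least multiple of $m$ exceeding $150a$, and let $j=16L$. Then $j\nu+1\leq2500ra$. Let $f_1,\dots,f_L$ be new orthonormal vectors.

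\smallskip\noindent\textbf{Case 1: $a\geq3$.} We may take $k=1$. Form $\cB$ by replacing each short vector $x$ with $x+f_1,\dots,x+f_L$, and share the weight of $x$ equally among them. The squared norms of the new vectors are $3\leq a$. An inner product of short vectors goes up by one with probability $1/L$, and $g(3)-g(2)\leq3$. So we lose at most $3/L<1/(50a)$ in~\eqref{eq:gap}, and $\mu(\cB)>\mu$.

The right-hand side of~\eqref{eq:norm} increases by $n_1^2/L-n_1$. We have $n_1^2/L\geq16n_1-4j$, $n_1=A-B$ and $3n_1+bn_2\leq3A+2mB$. Therefore
\begin{align*}
2\bigl(j|X|-u(X)\bigr)&\leq(2j-13)A-A^2+(2j+16+2m)B-mB^2+4j\\
&\leq\bigl(j-\tfrac{13}2\bigr)^2+\tfrac1m(j+8+m)^2+4j\\
&\leq\bigl(1+\tfrac1m\bigr)j^2+j+m+91\leq\nu j^2+2j.
\end{align*}

\smallskip\noindent\textbf{Case 2: $a=2$.} Now $m=2$ and $k\geq2$, and we may take $k=2$. Let $\cB$ be the orthogonal union of $\cB(5,2)$ and $\{e+f_1,\dots,e+f_L\}$, where $e$ is a further unit vector. The second pattern contributes at least $1-2/L$ to $\mu(\cB)$, so $\mu(\cB)>\mu$ by~\eqref{eq:gap}. Its blow-ups satisfy $2u(X)\geq(1+1/L)|X|^2-2|X|$. Together with~\eqref{eq:norm} this gives
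\[2\Lambda_\cB(j)\leq\Bigl(\frac32+\frac L{L+1}\Bigr)(j+1)^2\leq\frac52j^2+3j.\]

In both cases Lemma~\ref{lem:pattern} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:base}}
We may take $k=1$. Let $p=\lfloor\sqrt m\rfloor$, let $q$ be the least integer with $q\geq2m+p-1$ for which $b$ is an integer, and let $\cB=\cB(p,q)$. Then $b=m/2+O(\sqrt m)$. We apply Lemma~\ref{lem:pattern} with $j=m$, so that $j\nu+1$ is the base case.

If $n_2$ is odd then $(A-m-1)^2\geq1/4$. So~\eqref{eq:norm} gives
\[2\bigl(m|X|-u(X)\bigr)\leq(m+1)^2+(m-1)n_2+\tfrac{p+1}4\bigl(n_2-\mathbf 1_{n_2\text{ odd}}\bigr)-\tfrac q4n_2(n_2-1).\]
This is at most $(m+1)^2+m-1=\nu m^2+2m$. Indeed, that is immediate for $n_2\leq1$, and for $n_2\geq2$ it follows from $q\geq2(m-1)+(p+1)$.

Spread weight $1-t/2$ evenly over the short vectors and weight $t$ evenly over the long ones, where $t=1/(2g(b))$. This gives
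\[\mu(\cB)\geq1+t-t^2g(b)-\frac{c(2)}{2p}\geq1+\frac1{4g(b)}-\frac1{2p(a-1)}.\]
Let $x=m/(a+1)$, so that $x\geq1/1.09$. The function $\log(1-x)/\log(1-x/2)$ is increasing on $(0,1)$ and exceeds $4.06$ at $1/1.09$. Hence $g(m)\geq4.05g(b)$ for large $d$. Since $g(b)=O(a)$ and $p\to\infty$ as $d\to\infty$, we get $\mu(\cB)>1+1/g(m)$ for large $d$.\qed

\section{The exact result: proof of Theorem~\ref{thm:exact}}
Let $\alpha>0$ be a sufficiently small absolute constant. Implied constants will not depend on $\alpha$. We take $c_0=\alpha^4/2$, so that
\[m\leq s/k\leq\alpha^4a.\]
In particular $\kappa:=g(m)/m-1\leq\alpha$, by Lemma~\ref{lem:g}. Throughout this section $G$ is a large member of a good sequence. By Proposition~\ref{prop:frame}, it is enough to find arbitrarily large frames in $G$.

\subsection{An inequality for sets of every size}
\begin{lemma}\label{lem:local}
After deleting a bounded number of vertices from $G$, we can find an integer $\ell_0$ with $1\leq\ell_0\leq m/2$ and a bounded function $h:V(G)\to\mathbb Z_{\geq0}$ such that:
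\begin{enumerate}[(i)]
\item $\int h\leq(1+\alpha)\ell_0/m$, and the set $S:=\{z:h(z)=0\}$ has mass at least $k-3\alpha$;
\item either $\int h\leq4\alpha$, or all deficits are non-negative;
\item for every set $W$ and every integer $\ell\geq0$,
\begin{equation}\label{eq:local}
\ell|W|-u(W)-h(W)\leq k\binom{\ell+1}2+T(\ell)+\alpha\ell,\qquad\text{where }T(\ell):=\sum_{i=1}^\ell\Bigl\lceil\frac{i-\ell_0}m\Bigr\rceil.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For integers $j\geq0$ let $\Lambda(j):=\max_{X\subseteq V(G)}(j|X|-u(X))$ and $\Delta(j):=\Lambda(j)-\Lambda_0(j)$. Note that $\Delta(0)\geq0$. Let $J$ be the least multiple of $m$ with $J\geq s/k$, and put $\beta:=J(\nu-\mu)\leq2\alpha^4$.

If $|X|<s$, then by~\eqref{eq:degX} some $z\notin X$ has $u(z,X)<J$. So for $j\geq J$ the maximum $\Lambda(j)$ is attained by a set of size at least $s$. By Lemma~\ref{lem:D}(iii), $\Delta(j)\leq0$ for all $j\geq J$.

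For $1\leq j\leq J$, let $X_j$ be a largest set attaining $\Lambda(j-1)$. Its size is bounded, since $D$ grows quadratically. Every $z\notin X_j$ has $u(z,X_j)\geq j$, so $|X_j|\geq\lceil j\mu\rceil$ by~\eqref{eq:degX}. As $\Lambda(j)\geq\Lambda(j-1)+|X_j|$, we obtain
\begin{equation}\label{eq:incr}
\Delta(j)-\Delta(j-1)\geq|X_j|-\lceil j\nu\rceil\geq\lceil j\mu\rceil-\lceil j\nu\rceil.
\end{equation}
The last expression is $0$ or $-1$, and it can be $-1$ only if the residue of $j$ modulo $m$ lies in $[1,\beta m]$.

Set $\gamma_j:=\max\{\Delta(j)-\Delta(j-1),0\}$ for $1\leq j\leq J$. Set $\gamma_{J+1}:=-\Delta(J)$, and $\gamma_j:=0$ for larger $j$. Then
\begin{equation}\label{eq:total}
0\leq\sum_j\gamma_j\leq\lfloor\beta m\rfloor J/m-\Delta(0)\leq\beta J,
\end{equation}
and $\Delta(j+\ell)-\Delta(j-1)\leq\gamma_j+\dots+\gamma_{j+\ell}$ whenever $1\leq j\leq J$ and $\ell\geq0$.

Call $j\leq J$ \emph{bad} if $\gamma_j+\dots+\gamma_{j+\ell}>\alpha(\ell+1)/2$ for some $\ell\geq0$. Working from left to right, we can cover the bad values by disjoint intervals $[j,j+\ell]$ of this kind. So there are at most $2\beta J/\alpha<\alpha J$ bad values. On the other hand, at least $\alpha J$ values $j\leq J$ satisfy $j\equiv-\ell_0\pmod m$ for some $\ell_0$ with $\lceil\alpha m\rceil\leq\ell_0<2\lceil\alpha m\rceil$. Fix one that is not bad. Then
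\[\alpha m\leq\ell_0<2\alpha m+1,\qquad\ell_0\leq m/2.\]
Here $\gamma_j=0$ and $\lceil j\mu\rceil=\lceil j\nu\rceil$, so~\eqref{eq:incr} gives $|X_j|=\lceil j\nu\rceil=j\nu+\ell_0/m$.

Delete $X_j$, and put $h(z):=u(z,X_j)-j\geq0$. By~\eqref{eq:degX}, $\int h\leq\ell_0/m+\beta+o(1)$. This gives (i), since $\lambda(S)\geq\mu-\int h-o(1)$. If $\alpha m>1$, then $\int h\leq4\alpha$. If $\alpha m\leq1$, then $\lfloor\beta m\rfloor=0$, so $\Lambda(0)=0$ by~\eqref{eq:total} and no deficit is negative. This proves (ii).

Finally, testing $\Lambda(j+\ell)$ on $X_j\cup W$ gives
\begin{align*}
\ell|W|-u(W)-h(W)&\leq\Lambda(j+\ell)-\Lambda(j-1)-(\ell+1)|X_j|\\
&\leq\sum_{i=1}^\ell\bigl(\lceil(j+i)\nu\rceil-\lceil j\nu\rceil\bigr)+\gamma_j+\dots+\gamma_{j+\ell}.
\end{align*}
The first sum equals $k\binom{\ell+1}2+T(\ell)$, and the remaining terms total at most $\alpha\ell$.
\end{proof}

We fix $h$, $\ell_0$ and $S$, and put $R:=V(G)\setminus S$. Note that $T(\ell)=0$ for $\ell\leq\ell_0$, that $T(\ell)\leq\ell^2/(2m)+\ell$ for all $\ell$, and that
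\begin{equation}\label{eq:T}
T(\ell)=\frac{\ell^2}{2m}+\frac\ell2-\frac{\ell\ell_0}m\qquad\text{if }m\mid\ell.
\end{equation}

\subsection{Columns and stacks}
Call a subset of $S$ \emph{null} if all its pairs have deficit $0$. By~\eqref{eq:local} with $\ell=0$, all deficits inside $S$ are non-negative. By~\eqref{eq:local} with $\ell=1$, null sets have at most $k$ vertices.

\begin{lemma}\label{lem:parts}
There are disjoint sets $V_1,\dots,V_k\subseteq S$ with $\lambda(V_i)\leq1$ and $\sum_i(1-\lambda(V_i))=O(\alpha)$, such that all deficits inside each $V_i$ are at least $1$. Any sets $V_i'\subseteq V_i$ of mass at least $1/4$ have a null transversal.
\end{lemma}
\begin{proof}
Let $W$ be null. By~\eqref{eq:local} with $\ell=0$, we have $u(z,W)\geq-h(z)$ for $z\notin W$. So Lemma~\ref{lem:local}(ii) and~\eqref{eq:degX} give
\begin{equation}\label{eq:null}
\int_Su(z,W)\,dz\leq|W|+5\alpha.
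\end{equation}
Since $\lambda(S)\geq k-3\alpha$, we can greedily build a null set $W=\{v_1,\dots,v_k\}$. Every other $z\in S$ has $u(z,W)\geq1$. By~\eqref{eq:null}, equality holds outside a set of mass $O(\alpha)$.

Let $V_i:=\{z\in S:u(zv_i)=u(z,W)=1\}$. These sets have total mass at least $k-O(\alpha)$. A pair of deficit $0$ in $V_i$ would form a null $(k+1)$-set with $W\setminus\{v_i\}$, which is impossible. Applying~\eqref{eq:null} to $\{v_i:\lambda(V_i)>1\}$ shows that trimming each $V_i$ to mass at most $1$ costs $O(\alpha)$ in total.

For the last assertion, let $W'$ be a null transversal of $V_1',\dots,V_i'$. The sets $V_1,\dots,V_i$ contribute at least $i-O(\alpha)$ to the left-hand side of~\eqref{eq:null} for $W'$. So $u(z,W')=0$ for all $z\in V_{i+1}$ outside a set of mass $O(\alpha)$, and $W'$ can be extended into $V_{i+1}'$.
\end{proof}

A \emph{column} is a null transversal of $V_1,\dots,V_k$. Disjoint columns satisfy $u(\omega,\omega')\geq k$. A \emph{stack} is a family of disjoint columns in which every two attain equality. Thus a stack is a copy of the parts $A_1,\dots,A_k$ of a frame.

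For a column $\omega$ put $\phi(z,\omega):=1-u(z,\omega)$, and extend this by summation in both arguments. We have $\phi(z,\omega)\leq0$ for $z\in S\setminus\omega$, and~\eqref{eq:degX} gives
\begin{equation}\label{eq:phi}
\int\phi(z,\omega)\,dz\geq\frac1{g(m)}-o(1).
\end{equation}
Let $\Omega$ be a stack of $\ell$ columns and let $Y\subseteq R$. Applying~\eqref{eq:local} to the union of $Y$ and these columns gives
\begin{equation}\label{eq:stack}
\phi(Y,\Omega)-u(Y)-h(Y)\leq T(\ell)+\alpha\ell.
\end{equation}

\subsection{Approximating the part $V_0$}
\begin{definition}
An \emph{$\eps$-core} is a pair $(Z,\Theta)$ with $Z\subseteq R$, $\Theta\geq\max\{\lambda(Z),1/g(m)\}$ and
\[\iint_{Z\times Z}u\geq(1-\eps)m\Theta^2.\]
\end{definition}

A \emph{Poisson set of intensity $f$} is a random multiset in which the vertices $z$ have independent Poisson multiplicities with means $f(z)\mu/n$. All random multisets below have sizes with bounded moments, and they repeat a vertex with probability $o(1)$. So we may apply~\eqref{eq:local} and~\eqref{eq:stack} to them, at a cost of $o(1)$ in expectation.

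\begin{lemma}[Stacks give cores]\label{lem:core}
Let $\Omega$ be a stack of bounded size $L$, let $Z\subseteq R$, and let $\Theta\geq\max\{\lambda(Z),1/g(m)\}$. If $\int_Z\phi(z,\Omega)\,dz\geq(1-\eps)L\Theta$, then $(Z,\Theta)$ is a $(2\eps+8m/L)$-core.
\end{lemma}
\begin{proof}
Let $Y$ be a Poisson subset of $Z$ of constant intensity $t:=L/(m\Theta)\leq2L$. Taking expectations in~\eqref{eq:stack} gives
\[(1-\eps)\frac{L^2}m-\frac{t^2}2\iint_{Z\times Z}u\leq\frac{L^2}{2m}+4L,\]
which rearranges to the claim.
\end{proof}

\begin{lemma}[A first core]\label{lem:first}
There is a $C_0\alpha$-core, where $C_0$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $\Omega$ be a largest stack of size $L\leq\lceil m/\alpha\rceil$, and put $\Phi(z):=\phi(z,\Omega)$. Let $Z$ be the set of $z\in R$ such that $\phi(z,\omega)\geq1$ for at least $\ell_0$ columns $\omega\in\Omega$.

For $z\in R\setminus Z$, apply~\eqref{eq:stack} to $\{z\}$ and the columns with $\phi(z,\omega)\geq1$. This gives $\Phi(z)\leq h(z)/(1-\alpha)$. Hence $\int_{R\setminus Z}\Phi\leq0.6$.

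For $z\in Z$, apply~\eqref{eq:stack} to $\{z\}$ and the $\ell_0$ columns with the largest values of $\phi(z,\omega)$. This gives $h(z)\geq(1-\alpha)\ell_0\max\{1,\Phi(z)/L\}$. Hence
\begin{equation}\label{eq:Zupper}
\max\Bigl\{\lambda(Z),\ \frac1L\int_Z\Phi\Bigr\}\leq\frac{1+O(\alpha)}m.
\end{equation}

By~\eqref{eq:phi} we have $\int_Z\Phi\geq L/g(m)-1$. Suppose that $L<\lceil m/\alpha\rceil$, so that $\Omega$ cannot be extended. By Lemma~\ref{lem:parts}, there is an $i$ for which $\{z\in V_i:\Phi(z)=0\}$ has mass at most $1/4+o(1)$. Then $\int_S\Phi\leq-0.7$, and so $\int_Z\Phi\geq L/g(m)+0.09$. Comparing this with~\eqref{eq:Zupper} gives $m/L=O(\alpha)$.

So in either case $m/L=O(\alpha)$ and $\int_Z\Phi\geq(1-O(\alpha))L/m$. Now apply Lemma~\ref{lem:core} with $\Theta=\max\{\lambda(Z),1/g(m)\}$, using~\eqref{eq:Zupper}.
\end{proof}

For a bounded function $f\geq0$ define
\[Q(f):=2\int f-\iint f(x)f(z)u(xz).\]
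A Poisson set $W$ of intensity $\ell f$ has $\EE[\ell|W|-u(W)]=\ell^2Q(f)/2$. Letting $\ell\to\infty$ slowly in~\eqref{eq:local}, we see that
\begin{equation}\label{eq:Qupper}
Q(f)\leq\nu+o(1).
\end{equation}
The next lemma shows that a core gives a weighting which almost attains this bound.

\begin{lemma}[Reweighting]\label{lem:reweight}
Let $(Z,\Theta)$ be an $\eps$-core with $\eps\leq C_0\alpha$, and let $\zeta n^2$ be the number of pairs in $Z$ whose deficit is not $m$. Then
\[Q(1+\kappa\mathbf 1_Z)\geq\mu+(1-O(\eps))(\nu-\mu)\bigl(g(m)\Theta\bigr)^2+\gamma\zeta-o(1),\]
where $\gamma>0$ does not depend on $n$ or $\eps$. In particular, $Q(1+\kappa\mathbf 1_Z)\geq\nu-O(\eps/a)$.
\end{lemma}
\begin{proof}
Write $u=g(u)-c(u)$. By~\eqref{eq:deg} and $c(u)\geq0$,
\[\iint u\leq\mu-\iint_{Z\times Z}c(u)+o(1),\qquad\int_Z\int u\leq\lambda(Z)-\iint_{Z\times Z}c(u)+o(1).\]
Expanding $Q$, we obtain
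\[Q(1+\kappa\mathbf 1_Z)\geq\mu+\iint_{Z\times Z}\psi(u)-o(1),\qquad\text{where }\psi(t):=(1+2\kappa)c(t)-\kappa^2t.\]
The function $\psi$ is strictly convex, with $\psi(0)=0$ and
\[\psi(m)=\kappa(1+\kappa)m=g(m)^2(\nu-\mu)\geq m^2/(5a).\]
Also $g'(m)\leq(a+1)/(a+1-m)$, so $\psi'(m)=O(m/a)$. Thus $\psi(m)<m\psi'(m)=O(\psi(m))$. Bounding $\psi$ from below by its tangent at $m$ gives
\begin{align*}
\iint_{Z\times Z}\psi(u)&\geq\psi'(m)\iint_{Z\times Z}u-\bigl(m\psi'(m)-\psi(m)\bigr)\lambda(Z)^2+\gamma\zeta\\
&\geq\bigl(\psi(m)-\eps m\psi'(m)\bigr)\Theta^2+\gamma\zeta.\qedhere
\end{align*}
\end{proof}

\subsection{Improving the approximation}
The following lemma is the main step. We build a random set that nearly attains~\eqref{eq:local}. If typical columns behaved differently from one another, then choosing among them would improve the set by more than~\eqref{eq:local} allows.

\begin{lemma}[Cores give large uniform stacks]\label{lem:sample}
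Suppose there is an $\eps$-core, where $\eps\leq C_0\alpha$ is fixed. Let $\ell$ be a multiple of $2m$ with $m/\alpha\leq\ell\leq\alpha a/\eps$. Then there are a stack $\Omega$ with $\ell/4\leq|\Omega|\leq\ell$ and a column $\omega_0\in\Omega$ such that
\[\int_R|\phi(z,\omega)-\phi(z,\omega_0)|\,dz\leq\frac1{\alpha\ell}\qquad\text{for all }\omega\in\Omega.\]
\end{lemma}
\begin{proof}
Let $(Z,\Theta)$ be the core, and put $f=1+\kappa\mathbf 1_Z$ and $N=\ell/2$. By Lemma~\ref{lem:reweight}, $Q(f)\geq\nu-O(\alpha/\ell)$. By Lemma~\ref{lem:parts}, we can greedily choose a family $\mathcal C$ of $\lceil n/(2\mu)\rceil$ disjoint columns. Let $V_i'$ be the part of $V_i$ that they do not cover, so that $\lambda(V_i')\leq1/2$. Call $u(\omega,\omega')-k\geq0$ the \emph{excess} of two columns, and let $\bar e$ be its mean over the pairs in $\mathcal C$.

\smallskip\noindent\textbf{Step 1: a random set.}
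A \emph{$q$-draw} from a set yields a uniformly random vertex of it with probability $q$, and nothing otherwise. Let $W$ be the union of the following independent pieces.
\begin{enumerate}[(a)]
\item Sample $2N$ independent uniformly random columns from $\mathcal C$. Take a maximal matching $M$ among the pairs of them with positive excess. The unmatched columns form a stack $I$; pair them up uniformly at random. From each of the resulting $N$ pairs, including those of $M$, keep one column according to a fair coin.
\item For each $i$, make $N$ independent $2\lambda(V_i')$-draws from $V_i'$.
\item With $y:=(1-\alpha)\ell\lambda(Z)$, make $\lceil y\rceil$ independent $(y/\lceil y\rceil)$-draws from $Z$.
\item Add a Poisson set with intensity $\ell$ outside $Z\cup V_1\cup\dots\cup V_k$, and intensity $(\kappa+\alpha)\ell$ on $Z$.
\end{enumerate}
Each vertex $z$ has expected multiplicity $(1+o(1))\ell f(z)\mu/n$ in $W$. So $\EE[\ell|W|-u(W)]$ differs from the Poisson value $\ell^2Q(f)/2$ only through the deficit inside piece (a) and inside the individual draws, up to $o(1)$.

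A $q$-draw from a set of mean deficit $\bar u$ spans no pair, whereas a Poisson set of the same intensity has expected deficit $q^2\bar u/2$. So (b) saves at least
\[\frac N2\sum_i\bigl(2\lambda(V_i')\bigr)^2-o(1)\geq\frac{kN}2-O(\alpha\ell).\]
Since $\ell\Theta\geq1/(2\alpha)$ and $m\Theta\geq1-\alpha$, piece (c) saves at least
\[\frac{(1-\alpha)^2\ell^2}{2(\ell\Theta+1)}\iint_{Z\times Z}u\geq\frac\ell2-O(\alpha\ell).\]
For (a), the Poisson value is $N^2(k+\bar e)/2+o(1)$. Two sampled columns are both kept with probability $1/4$, unless they are paired, in which case the probability is $0$. So the expected deficit inside (a) is at most $k\binom N2+\frac14\binom{2N}2\bar e-\frac14\EE|M|+o(1)$. This saves at least $kN/2+\frac14\EE|M|-o(1)$. Altogether,
\begin{equation}\label{eq:lower}
\EE[\ell|W|-u(W)]\geq\frac{\nu\ell^2+(k+1)\ell}2-O(\alpha\ell)+\frac14\EE|M|.
\end{equation}

\smallskip\noindent\textbf{Step 2: a better choice of columns.}
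Let $W_0$ be $W$ without the columns from $I$. From each pair $\{\omega,\omega'\}$ in the pairing of $I$, now keep the column with the smaller value of $u(\cdot,W_0)$, instead of tossing a coin. Call the result $W'$. Then $|W'|=|W|$ and $h(W')=h(W)$. Since $I$ is a stack, the deficit among the kept columns of $I$ does not change. So each pair lowers the expected deficit by $\frac12\EE|u(\omega,W_0)-u(\omega',W_0)|$.

Put $\xi(z):=u(z,\omega)-u(z,\omega')$, and call the pair \emph{far} if $\int_R|\xi|>1/(\alpha\ell)$. We claim that a far pair lowers the expected deficit by at least $1/8$. Piece (d) has intensity at least $\alpha\ell$ on $R$. So we can split off from it an independent Poisson set $B\subseteq R$ of constant intensity $t$, where $t\int_R|\xi|=1/2$. Conditional on everything else,
\[u(\omega,W_0)-u(\omega',W_0)=b+\xi(B)\]
for some integer $b$. The set $B$ misses the support of $\xi$ with probability at least $e^{-1/2}$. So if $b\neq0$, then $\EE|b+\xi(B)|\geq e^{-1/2}$. If $b=0$, the outcomes in which $B$ has exactly one point in the support contribute at least $e^{-1/2}/2>1/4$. This proves the claim.

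\smallskip\noindent\textbf{Step 3: comparison.}
We have $\EE h(W')\leq\ell\ell_0/m+O(\alpha\ell)$. So~\eqref{eq:local} and~\eqref{eq:T} give
\[\EE[\ell|W'|-u(W')]\leq\frac{\nu\ell^2+(k+1)\ell}2+O(\alpha\ell).\]
Let $\eta$ be the proportion of all pairs of columns of $I$ that are far. Given $I$, the random pairing contains $\eta|I|/2$ far pairs on average. Comparing with~\eqref{eq:lower} and Step~2, we get $\EE\bigl[|M|+\eta|I|\bigr]=O(\alpha\ell)$.

As $|I|=\ell-2|M|$, there is an outcome with distinct sampled columns in which $|I|\geq\ell/2$ and $\eta\leq1/2$. In it, some $\omega_0\in I$ is far from at most half of the other columns of $I$. Let $\Omega$ consist of the columns of $I$ that are not far from $\omega_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
Suppose we have an $\eps$-core with $\eps\leq C_0\alpha$. Apply Lemma~\ref{lem:sample} with the largest permitted $\ell$, so that $\ell\geq\alpha a/(2\eps)$. Put
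\[Z:=\{z\in R:\phi(z,\omega_0)\geq1\},\qquad\Theta:=\max\Bigl\{\int_Z\phi(z,\omega_0)\,dz,\ \frac1{g(m)}\Bigr\}.\]
Then $\Theta\geq\lambda(Z)$, and $\int_Z\phi(z,\omega_0)\,dz\geq\Theta-o(1)$ by~\eqref{eq:phi}. Hence
\[\frac1{|\Omega|}\int_Z\phi(z,\Omega)\,dz\geq\Theta-\frac1{\alpha\ell}-o(1)\geq\Bigl(1-\frac{3m}{\alpha\ell}\Bigr)\Theta.\]
By Lemma~\ref{lem:core}, $(Z,\Theta)$ is an $\eps'$-core with $\eps'=O(m/(\alpha\ell))=O(\alpha^2\eps)$. So it is an $(\eps/2)$-core.

Starting from Lemma~\ref{lem:first}, we may repeat this any fixed number of times. Let the number of repetitions tend to infinity slowly with $n$, and keep the notation of the last one. Then $(Z,\Theta)$ is an $o(1)$-core, $|\Omega|\to\infty$, and
\begin{equation}\label{eq:close}
\int_R|\phi(z,\omega)-\phi(z,\omega_0)|\,dz=o(1)\qquad\text{for all }\omega\in\Omega.
\end{equation}
By~\eqref{eq:Qupper} and Lemma~\ref{lem:reweight}, $\Theta=1/g(m)+o(1)$, and all but $o(n^2)$ pairs in $Z$ have deficit $m$. The definition of a core then gives $\lambda(Z)=1/g(m)+o(1)$.

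Let $\omega\in\Omega$. By~\eqref{eq:close}, $\int\phi(z,\omega)\,dz\leq\Theta+o(1)=1/g(m)+o(1)$. On the other hand,~\eqref{eq:deg} gives
\[\int\Bigl(\phi(z,\omega)-\sum_{v\in\omega}c(u(zv))\Bigr)dz\geq\frac1{g(m)}-o(1).\]
So all but $o(n)$ vertices $z$ have $u(zv)\in\{0,1\}$ for every $v\in\omega$. By~\eqref{eq:close}, all but $o(n)$ vertices $z\in Z$ have $u(z,\omega)\leq0$. Thus almost every $z\in Z$ has deficit $0$ to each vertex of $\omega$.

It follows that, for fixed $N$, any $N$ columns of $\Omega$ and a random $N$-subset of $Z$ form an $N$-frame with probability $1-o(1)$. Proposition~\ref{prop:frame} completes the proof.\qed

\section{The exceptional case: proof of Theorem~\ref{thm:212}}
In this section $k=1$ and $m=a=2$. Put $F:=g(2)-1=\log2/\log(3/2)=1.7095\ldots$, so that $1/\mu=1-1/(F+2)$. For a graph $H$ with adjacency matrix $A_H$, let $\sigma(H)$ be the maximum of $x^{\mathsf T}(A_H-FI)x$ over probability vectors $x$.

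\begin{lemma}\label{lem:graph}
If $H$ contains no $K_3$, $K_{3,3}$ or $K_{2,5}$, then $\sigma(H)<1/(F+2)$. For each $N$, the supremum $\sigma_N$ of $\sigma(H)$ over such graphs with no $K_{1,N}$ is also less than $1/(F+2)$.
\end{lemma}
\begin{proof}
Suppose $\sigma(H)\geq1/(F+2)$. Restrict $H$ to the support of an optimal vector, and divide that vector by $\sigma(H)$. We obtain positive weights $x$, of total at most $F+2$, such that the neighbourhood of each vertex $v$ has weight $1+Fx_v$.

Let $v$ have the maximum weight $\rho$, and put $t=1-\rho$. Let $A$ be the neighbourhood of $v$, and let $B$ be the set of the remaining vertices other than $v$. Then $A$ is independent, $x(A)=1+F\rho$, and $b:=x(B)\leq(F+1)t$. The neighbours in $B$ of a vertex $y\in A$ have weight $t+Fx_y\leq b$. Hence $x_y\leq\rho':=\min\{\rho,t\}$, and in particular $t>0$.

Let $\Sigma_A$ and $\Sigma_B$ be the sums of the squared weights in $A$ and in $B$. The sum of $x_zx_{z'}$ over ordered adjacent pairs in $B$ is
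\[e_B=b+F\Sigma_B-t\,x(A)-F\Sigma_A.\]
A vertex of $B$ has at most four neighbours in $A$. Two vertices of $B$ have at most two common neighbours in $A$, and none if they are adjacent. Therefore
\[\sum_{y\in A}(t+Fx_y)^2\leq2(b^2-\Sigma_B-e_B)+4\Sigma_B.\]
Expanding, and discarding the term $-2(F-1)\Sigma_B$ on the right, we get
\[|A|t^2+2(F-1)t\,x(A)-F(2-F)\Sigma_A\leq2b(b-1).\]
Now use $|A|\geq x(A)/\rho'$ and $\Sigma_A\leq\rho'x(A)$, together with $2(F-1)>1.4$ and $F(2-F)<0.5$. The left-hand side is positive, so $b>1$, and we may replace $b$ by $(F+1)t$. Dividing by $t$ gives
\[(1+F\rho)\Bigl(\frac t{\rho'}+1.4-\frac{\rho'}{2t}\Bigr)\leq2(F+1)\bigl((F+1)t-1\bigr).\]
If $t\leq1/2$, the left-hand side exceeds $3.5$ and the right-hand side is less than $2$. If $t>1/2$, the left-hand side is at least
\[(1+1.7\rho)(1/\rho+0.4-\rho)\geq1/\rho+2.1-1.17\rho,\]
and the right-hand side is at most $9.27-14.6\rho$. So $1/\rho+13.43\rho\leq7.17$. This is impossible, since $2\sqrt{13.43}>7.3$.

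For the second assertion, suppose $H$ has no $K_{1,N}$ and $\sigma(H)\geq1/4$. Every vertex in the support of an optimal probability vector has a neighbour of weight at least $1/(4N)$. So the support has at most $4N^2$ vertices, and $\sigma(H)$ takes only finitely many values. As $1/4<1/(F+2)$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:212}]
By Proposition~\ref{prop:frame}, it suffices to rule out a good sequence with no $N$-frame, for some fixed $N\geq2s$. Note that all deficits are at most $2$.

A \emph{copy} of a graph $H$ is an injection of $V(H)$ into $V(G)$ that sends edges to pairs of deficit at most $0$, and non-edges to pairs of deficit at most $1$. We consider five configurations: a pair of negative deficit, and copies of $K_3$, $K_{3,3}$, $K_{2,5}$ and $K_{1,N}$.

Suppose that, along a subsequence, one of them occurs on a positive proportion of all tuples. By a theorem of Erd\H{o}s~\cite{E2}, a $p$-partite $p$-uniform hypergraph with $n$ vertices and $\Omega(n^p)$ edges contains a complete $p$-partite subhypergraph with arbitrarily large classes, once $n$ is large. So $G$ contains arbitrarily large disjoint classes all of whose transversals form the configuration.

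For the first four configurations, take from the classes
\[(s,2s),\qquad(s,s,s),\qquad(s,s,s;s,s,s),\qquad(2s,2s;s,s,s,s,s)\]
vertices respectively. In each case we get a $t$-set, with $3\mid t$ and $t\geq s$, whose deficit is at most $t^2/3-t$. This is less than $D(t)=t^2/3-2t/3$, a contradiction. For $K_{1,N}$, take $N$ vertices from the class of the centre and one vertex from each other class. All deficits among them are at most those of an $N$-frame. Every pair lies in a test set, so equality holds throughout, and we have an $N$-frame. This is again a contradiction.

Hence, for fixed $n_0$, a random $n_0$-set $Y$ contains none of the five configurations with probability $1-o(1)$. For such a set, let $M$ be the matrix with entries $g(u(vv'))$ off the diagonal and $g(2)$ on it. Following Motzkin and Straus~\cite{MS}, choose a probability vector $x$ minimising $x^{\mathsf T}Mx$, with support as small as possible. If $u(vv')=2$, then $x^{\mathsf T}Mx$ changes linearly as weight moves between $v$ and $v'$. So the support contains no such pair.

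Let $H$ be the graph formed by the pairs of deficit $0$ in the support. Then $H$ contains no $K_3$, $K_{3,3}$, $K_{2,5}$ or $K_{1,N}$, and
\[x^{\mathsf T}Mx=1-x^{\mathsf T}(A_H-FI)x\geq1-\sigma_N.\]
Comparing with the uniform vector, we see that the mean of $g(u)$ over the pairs of $Y$ is at least $1-\sigma_N-g(2)/n_0$. By Lemma~\ref{lem:graph}, this exceeds $1/\mu$ when $n_0$ is large. Averaging over $Y$ contradicts~\eqref{eq:deg}.
\end{proof}

\section{Open problems}
Our results locate $s^*(r,d,a)$ only up to a constant factor, and the proof of Theorem~\ref{thm:exact} gives a very small $c_0$ and no explicit bound on $n$. The following questions remain.
\begin{itemize}
\item For fixed $r$ and $d$, does $s^*(r,d,a)/a$ converge as $a\to\infty$, and if so to what?
\item For which $a$ does the base case hold? For large $d$, it fails when $a\leq1.09d$ and holds when $a\geq2d/c_0$.
\item What is the growth rate of $\exP(n,s,\Sigma_{r,d}(a,s))$ when $s\geq s^*(r,d,a)$? We do not claim that our counterexamples are extremal.
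\end{itemize}

\end{document}
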